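\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\euc}{g_{euc}}

\title[Entropy lower bounds and volume upper bounds]{Quantitative epsilon regularity without a scalar curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neumayer proved that almost-Euclidean lower bounds on scalar curvature and Perelman entropy, together with an almost-Euclidean upper bound on volumes of balls, make unit balls bi-H\"older and bi-$W^{1,p}$ close to Euclidean balls. We remove the scalar curvature assumption. The resulting theorem is local, needs neither completeness nor bounded curvature, and is quantitative: an entropy deficit $\delta$ and a volume excess $\eta$ give a $W^{1,p}$ error $O(\sqrt\delta)$ and a Gromov-Hausdorff error $O((\eta+\sqrt\delta)^{2/(n+1)})$. The first rate is optimal, and so is the power of $\eta$ when $n\ge3$. In dimension two no volume bound is needed.
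\end{abstract}

\maketitle

\section{Introduction}

The Perelman entropy of a Riemannian manifold $(M^n,g)$ measures the failure of the sharp Euclidean logarithmic Sobolev inequality, with the scalar curvature $R_g$ as a potential. A bound $\nu(g,2)\ge-\delta$ says that the deficit in this inequality is at most $\delta$ on all scales up to order one; see section~\ref{sec:prelim}. It is the counterpart of the almost-maximal volume condition which, under a lower bound on Ricci curvature, forces a ball to be Gromov-Hausdorff close to a Euclidean ball \cite{Col97,CC97}.

Lee, Naber and Neumayer \cite{LNN23} showed that this conclusion fails when the Ricci bound is weakened to a scalar curvature bound, because distances can shrink along thin sets. What survives is integral control of the metric \cite[Theorem 1.11]{LNN23}.

\begin{theorem}[Lee-Naber-Neumayer]\label{thm:LNN}
Given $n\ge2$, $\e>0$ and $p>1$, there is $\delta>0$ with the following property. If $(M^n,g)$ is complete with bounded curvature, $R_g\ge-\delta$ and $\nu(g,2)\ge-\delta$, then every point lies in a chart $\psi:\Omega\to B(0,1)\subset\R^n$ in which $\psi_*g-\euc$ and $\psi^*\euc-g$ have $L^p$ norm at most $\e$.
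\end{theorem}

Neumayer \cite[Theorem 1.3]{Neu22} recovered control of distances by adding a volume bound.

\begin{theorem}[Neumayer]\label{thm:N}
Given also $\alpha\in(0,1)$, there is $\delta>0$ such that, if in addition $\vol_g(B_g(x,r))\le(1+\delta)\omega_nr^n$ for all $x\in M$ and $r\le2$, then each unit ball is $\e$-close to the Euclidean one in the Gromov-Hausdorff distance. It carries a chart $\psi$ with the $L^p$ estimates above and with $(1-\e)d^{1/\alpha}\le|\psi(y)-\psi(z)|\le(1+\e)d^\alpha$ whenever $d=d_g(y,z)\le1$.
\end{theorem}

Both proofs use the Ricci flow, and both depend on the bound $R_g\ge-\delta$. It keeps the volume form from growing, and it is the source of the integral curvature estimates that compare the flow with its initial metric. The other hypotheses do not imply it, even in an $L^q$ sense; see section~\ref{ss:ex1}.

Here we show that the scalar curvature bound can be dropped. We also localize the remaining hypotheses, as proposed in \cite{Neu22}, and obtain explicit rates. Throughout, $C$ and $c$ are positive constants that depend only on $n$ and may change from line to line.

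\begin{theorem}\label{thm:main}
For each $n\ge2$ there are constants $\delta_0,C_1,C_2>0$ with the following property. Let $\delta\in(0,\delta_0]$ and $\eta\in[0,\delta_0]$. Let $(M^n,g)$ be a Riemannian manifold, not necessarily complete, and let $x_0\in M$ satisfy
\begin{equation}\label{H1}
B_g(x_0,\delta^{-2})\Subset M,\qquad \nu\big(B_g(x_0,\delta^{-2}),g,1\big)\ge-\delta,
\end{equation}
and
\begin{equation}\label{H2}
\vol_g(B_g(x,r))\le(1+\eta)\omega_nr^n\qquad\text{for all }x\in B_g(x_0,1),\ r\in(0,2].
\end{equation}
Set
\[
\beta=C_1\sqrt\delta,\qquad \e=C_2\big(\eta+\sqrt\delta\big)^{2/(n+1)}.
\]
Then there is a smooth diffeomorphism $\psi:B_g(x_0,1)\to U\subset\R^n$ with $\psi(x_0)=0$ and $B(0,1-\e)\subset U\subset B(0,1+\e)$ such that, for all $y,z\in B_g(x_0,1)$,
\begin{gather}
\big|\,|\psi(y)-\psi(z)|-d_g(y,z)\big|\le\e,\label{GH}\\
(1-\e)\,d_g(y,z)^{1+\beta}\le|\psi(y)-\psi(z)|\le(1+\e)\,d_g(y,z)^{1-\beta},\label{holder}
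\end{gather}
and, for all $p\in[1,1/\beta]$,
\begin{equation}\label{Lp}
\Big(\fint_U|\psi_*g-\euc|^p\,dy\Big)^{1/p}+\Big(\fint_{B_g(x_0,1)}|\psi^*\euc-g|^p\,d\vol_g\Big)^{1/p}\le p\beta .
\end{equation}
If $n=2$, then \eqref{H2} may be omitted and one may take $\e=C_2\sqrt\delta$.
\end{theorem}

On a complete manifold, $\nu(g,2)\ge-\delta$ implies \eqref{H1} at every point. So Theorem~\ref{thm:N} follows by taking $\eta=\delta$ small. The scalar curvature bound can be removed from Theorem~\ref{thm:LNN} as well, and $L^p$ control improves to exponential integrability.

\begin{theorem}\label{thm:entropy}
Assume only \eqref{H1}, with $\delta\le\delta_0(n)$. Then there are an open set $\Omega\subset B_g(x_0,11)$ and a diffeomorphism $\psi:\Omega\to B(0,10)$ with $\psi(x_0)=0$ and the following properties.
\begin{enumerate}
\item Let $\kappa\ge0$ be the least function with $e^{-2\kappa}\euc\le\psi_*g\le e^{2\kappa}\euc$. Then
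\[
\int_{B(0,10)}\exp\big(c\,\kappa/\sqrt\delta\big)\,dy\le C,
\]
and for $1\le p\le c/\sqrt\delta$,
\[
\int_{B(0,10)}|\psi_*g-\euc|^p\,dy+\int_\Omega|\psi^*\euc-g|^p\,d\vol_g\le(Cp\sqrt\delta)^p.
\]
\item Suppose \eqref{H2} holds with an arbitrary constant $A\ge1$ in place of $1+\eta$. Then $B_g(x_0,cA^{-2})\subset\Omega$, and on this ball
\[
\tfrac12\,d_g(y,z)^{1+C\sqrt\delta}\le|\psi(y)-\psi(z)|\le CA\,d_g(y,z)^{1-C\sqrt\delta}.
\]
\end{enumerate}
\end{theorem}

These results are closely related to the pseudolocality theorem of Wang \cite{Wan20}, which was reproved by Chan, Ma and Zhang \cite{CMZ23}. Cheng \cite{Che22} extended it to incomplete initial data, and Huang and Peng \cite{HP26} to complete flows of unbounded curvature. From an almost-Euclidean local entropy alone, these works give a bound $|\Rm|\le\lambda/t$ with $\lambda$ small. That bound is not integrable at $t=0$, so it does not compare $g(t)$ with $g(0)$ as tensors. The comparison comes from the following inequality, which is the main new ingredient of this paper.

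\begin{theorem}\label{thm:curv}
There is $\lambda_0=\lambda_0(n)\in(0,1]$ with the following property. Let $(N^n,g(t))_{t\in[0,T]}$ be a Ricci flow on a closed manifold with $|\Rm|\le\lambda_0/t$. Let $m_t$ be the conjugate heat kernel measures based at $(x,T)$, and let $-\D$ be the value of Perelman's $\W$-functional on this kernel at time $0$. Then
\begin{equation}\label{curv1}
\int_0^T(T-t)\int_N|\Rm|^2\,dm_t\,dt\le C\D,
\end{equation}
and
\begin{equation}\label{curv2}
\int_N|\Rm|^2\,dm_t\le\frac{C\D}{tT}\qquad\text{for all }t\in(0,T].
\end{equation}
In particular $T|\Rm|(x,T)\le C\sqrt\D$.
\end{theorem}

By \eqref{curv2}, the curvature has average size $t^{-1/2}$ rather than $t^{-1}$ as $t\to0$. This gain takes the place of both the scalar curvature bound and the decomposition theorem of \cite{LNN23}. The proof starts from the weighted Bianchi identity familiar from shrinking solitons, see for instance \cite{MS13}. Weighted $L^2$ bounds on the Ricci curvature under a scalar curvature lower bound appear in \cite{Bam20b}. The overall plan of flowing to time one and playing Hamilton's distance estimate against a volume bound is that of \cite{TW15,Wan20,Neu22}.

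We close the introduction with some comments.
\begin{enumerate}
\item The rate $\sqrt\delta$ in \eqref{Lp} is optimal for every $n$ and every fixed $p\ge2$. The power $\eta^{2/(n+1)}$ in \eqref{GH} is optimal for every $n\ge3$. Both facts are proved in section~\ref{sec:ex}, with examples that do not satisfy $R\ge-\delta$. We do not know the best power of $\delta$ in \eqref{GH} when $n\ge3$, and we have not optimized the radius $\delta^{-2}$ in \eqref{H1}.
\item Buzano and Wang \cite{BW26} recently found the same contrast between $n=2$ and $n\ge3$ for closed manifolds whose entropy is close to that of the round sphere. Their stability result is global and qualitative, and is proved by a spectral method.
\item In Theorem~\ref{thm:entropy}(2), neither $\delta_0$ nor the H\"older exponent depends on $A$. Lee and Lee \cite{LL25} obtain bi-H\"older charts without pointwise curvature bounds from a different hypothesis, namely smallness of $\|\Rm\|_{L^{n/2}}$ relative to the Sobolev and volume constants.
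\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Manifolds are connected. For $\tau>0$ and $u$ with $\int u^2\,d\vol_g=1$, Perelman's functional \cite{Per02} is
\[
\W(g,u,\tau)=\int\big\{\tau(4|\na u|^2+Ru^2)-u^2\log u^2\big\}\,d\vol_g-n-\frac n2\log(4\pi\tau).
\]
If $u^2=(4\pi\tau)^{-n/2}e^{-f}$, this equals $\int\{\tau(|\na f|^2+R)+f-n\}u^2\,d\vol_g$. Following \cite{Wan18}, for an open set $\Omega$ we let $\mu(\Omega,g,\tau)$ be the infimum over such $u\in C_c^\infty(\Omega)$, and we put $\nu(\Omega,g,\tau)=\inf_{0<s\le\tau}\mu(\Omega,g,s)$. We omit $\Omega$ when it is the whole manifold. The bound $\mu(\Omega,g,\tau)\ge-\delta$ is equivalent to
\begin{equation}\label{LSI}
\tau\int(4|\na v|^2+Rv^2)\ge\int v^2\log\frac{v^2}{\int v^2}+\Big(n+\frac n2\log(4\pi\tau)-\delta\Big)\int v^2
\end{equation}
for all $v\in C_c^\infty(\Omega)$. On Euclidean space \eqref{LSI} holds with $\delta=0$ \cite{Gro75}. We have $\mu(\Omega,ag,a\tau)=\mu(\Omega,g,\tau)$ for $a>0$. On a closed manifold, $\mu(g,\tau)\to0$ as $\tau\to0$ \cite[\S3.1]{Per02}.

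Let $(N,g(t))_{t\in[0,T]}$ be a Ricci flow on a closed manifold. We write $d_t$, $B_t$ and $\vol_t$ for the distance, balls and volume of $g(t)$. Put $\tau=T-t$, and let $K=(4\pi\tau)^{-n/2}e^{-f}$ be the conjugate heat kernel based at $(x,T)$. The measures $dm_t=K\,d\vol_t$ have mass one, and $m_T$ is the Dirac mass at $x$. We write $\|\cdot\|$ for the norm of $L^2(m_t)$, and set
\[
S=\Ric+\na^2f-\frac g{2\tau},\qquad \D=\D(x,T)=-\W\big(g(0),K(\cdot,0)^{1/2},T\big).
\]
In the next lemma, (a) is the definition of the conjugate heat equation, (b)--(d) are due to Perelman \cite[\S\S1, 3, 9]{Per02} (see also \cite{Ni06}), and (e) is the Poincar\'e inequality of Hein and Naber \cite{HN14}.

\begin{lemma}\label{lem:facts}
For smooth functions $h$ and $t<T$, the following hold.
\begin{enumerate}
\item[(a)] $\frac d{dt}\int h\,dm_t=\int(\partial_t-\Delta)h\,dm_t$.
\item[(b)] $\D=2\int_0^T\tau\|S\|^2\,dt$.
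\item[(c)] $\int(|\na f|^2+R)\,dm_t\le n/(2\tau)$.
\item[(d)] $f(y,t)\le\frac1{2\sqrt\tau}\int_t^T\sqrt{T-s}\,(R+|\dot\gamma|^2_{g(s)})\,ds$ for every path with $\gamma(t)=y$, $\gamma(T)=x$.
\item[(e)] $\|h-\int h\,dm_t\|^2\le2\tau\|\na h\|^2$.
\end{enumerate}
\end{lemma}

Suppose now that $|\Rm|\le\lambda/t$ with $\lambda\le1$. Shi's estimates \cite{Shi89} give $|\na\Rm|\le Ct^{-3/2}$. Integrating the flow equation gives
\begin{equation}\label{power}
(s/t)^{C\lambda}g(t)\le g(s)\le(t/s)^{C\lambda}g(t)\qquad\text{for }0<s\le t,
\end{equation}
and Hamilton's distance estimate \cite[\S17]{Ham95} gives
\begin{equation}\label{ham}
d_0\le d_t+C\sqrt{\lambda t}.
\end{equation}

\section{Curvature estimates}\label{sec:curv}

This section contains the proof of Theorem~\ref{thm:curv}. By scaling we take $T=1$. We assume $|\Rm|\le\lambda/t$ with $\lambda\le1$, and set
\[
\theta=t\tau,\qquad E_k(t)=\|\na^k\Rm\|^2 .
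\]
In section~\ref{ss:fixed} we bound $E_0$ and $E_1$ by $S$ on each time slice, up to two error terms. In section~\ref{ss:time} we absorb the errors by integrating in time.

\subsection{An estimate on time slices}\label{ss:fixed}

\begin{lemma}\label{lem:slice}
For each $t\in(0,1)$,
\[
\tau\theta E_1+\theta E_0\le C\tau\|S\|\big(E_0+\theta E_1+\theta^2E_2+\|S\|^2\big)^{1/2}+C\lambda\tau E_0 .
\]
\end{lemma}

\begin{proof}
All integrals are taken against $m_t$. Let $\na^f_l=\na_l-f_l$, so that $-\na^f_l$ is the adjoint of $\na_l$. Our convention is $\na_i\na_jf_k-\na_j\na_if_k=R_{ijkl}f_l$. With the second Bianchi identity it gives
\begin{equation}\label{bianchi}
P_{ijk}:=\na^f_lR_{ijkl}=\na_jS_{ik}-\na_iS_{jk}.
\end{equation}

\emph{Step 1: a lower bound for $P$.} Commuting derivatives,
\[
\na_p^f\na_lR_{ijkp}=\na_lP_{ijk}+f_{lp}R_{ijkp}+\Rm*\Rm .
\]
Multiply by $R_{ijkl}$ and integrate by parts to get
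\[
\|P\|^2=\int\na_pR_{ijkl}\na_lR_{ijkp}+\int f_{lp}R_{ijkl}R_{ijkp}+\int\Rm*\Rm*\Rm .
\]
The Bianchi identity $\na_pR_{ijkl}=\na_kR_{ijpl}+\na_lR_{ijkp}$ shows that the first integrand is $\frac12|\na\Rm|^2$. In the second we substitute $\na^2f=g/(2\tau)+S-\Ric$. Since $|\Rm|\le\lambda/t$, we obtain
\begin{equation}\label{step1}
\frac12E_1+\frac1{2\tau}E_0\le\|P\|^2+\frac{C\lambda}t\big(\|S\|E_0^{1/2}+E_0\big).
\end{equation}

\emph{Step 2: an upper bound for $P$.} Let $Q_{ik}=\na_j^fP_{ijk}$. By \eqref{bianchi} and the antisymmetry of $P$ in $i,j$,
\begin{equation}\label{step2}
\|P\|^2=2\int P_{ijk}\na_jS_{ik}=-2\int S_{ik}Q_{ik}\le2\|S\|\,\|Q\| .
\end{equation}
Pointwise,
\[
|Q|\le C\big(|\na^2\Rm|+|\na^2f||\Rm|+|\na f||\na\Rm|+|\na f|^2|\Rm|\big).
\]
We remove $\na f$ with a standard weighted Hardy inequality. For any tensor $Z$,
\[
\int(|\na f|^2-\Delta f)|Z|^2=\int\langle\na f,\na|Z|^2\rangle\le\frac12\int|\na f|^2|Z|^2+2\|\na Z\|^2,
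\]
and hence $\int|\na f|^2|Z|^2\le4\|\na Z\|^2+2\int\Delta f\,|Z|^2$. The choice $Z=\na\Rm$ gives
\[
\int|\na f|^2|\na\Rm|^2\le4E_2+C\int|\na^2f||\na\Rm|^2 .
\]
The choice $Z=\na f\otimes\Rm$, together with $2|\Delta f||\na f|^2\le\frac12|\na f|^4+2n|\na^2f|^2$, gives
\[
\int|\na f|^4|\Rm|^2\le C\int|\na^2f|^2|\Rm|^2+C\int|\na f|^2|\na\Rm|^2 .
\]
Therefore
\[
\|Q\|^2\le CE_2+C\int|\na^2f||\na\Rm|^2+C\int|\na^2f|^2|\Rm|^2 .
\]
Since $\theta\le\min\{t,\tau\}$, we have $|\Rm|\le\theta^{-1}$, $|\na\Rm|\le C\theta^{-3/2}$ and $|\na^2f|\le|S|+C\theta^{-1}$. So the first integral is at most $C\theta^{-1}E_1+C\theta^{-3/2}\|S\|E_1^{1/2}$, and the second is at most $C\theta^{-2}(\|S\|^2+E_0)$. It follows that
\begin{equation}\label{step3}
\theta^2\|Q\|^2\le C\big(E_0+\theta E_1+\theta^2E_2+\|S\|^2\big).
\end{equation}
Now multiply \eqref{step1} by $2\tau\theta$, and use \eqref{step2}, \eqref{step3} and $\theta/t\le1$.
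\end{proof}

\subsection{Integration in time}\label{ss:time}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Let $I_k=\int_0^1\tau\theta^kE_k\,dt$ and $I=I_0+I_1+I_2$. These are finite because the flow is smooth on $N\times[0,1]$. Integrating Lemma~\ref{lem:slice} and using Lemma~\ref{lem:facts}(b), we find
\begin{equation}\label{int1}
I_1+\int_0^1\theta E_0\,dt\le C\D^{1/2}(I+\D)^{1/2}+C\lambda I .
\end{equation}
The evolution equations of $|\Rm|^2$ and $|\na\Rm|^2$, together with Lemma~\ref{lem:facts}(a), give
\begin{equation}\label{evol}
|E_0'+2E_1|\le\frac{C\lambda}tE_0,\qquad E_1'+2E_2\le\frac{C\lambda}tE_1 .
\end{equation}
Multiply the second inequality by $\tau\theta^2=t^2\tau^3$ and integrate by parts. Since $(t^2\tau^3)'\le2\tau\theta$, this yields $I_2\le CI_1$. Next, $(t\tau^2)'=\tau-3\theta$, so the first inequality gives
\[
I_0-3\int_0^1\theta E_0\,dt=-\int_0^1\tau\theta E_0'\,dt\le2I_1+C\lambda I_0 .
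\]
Combining these two bounds with \eqref{int1}, we get $I\le C\D^{1/2}(I+\D)^{1/2}+C\lambda I$. If $\lambda\le\lambda_0(n)$, it follows that $I\le C\D$. This proves \eqref{curv1}.

After decreasing $\lambda_0$, \eqref{evol} shows that $E_0(t)/t$ is nonincreasing. Thus $E_0(t)\le2E_0(s)$ for $s\in[t/2,t]$. Since $\int_{t/2}^t(1-s)\,ds\ge t/8$, we conclude that $tE_0(t)\le16I_0\le C\D$. This is \eqref{curv2}, and the last assertion is the case $t=T$.
\end{proof}

To localize, we will need the following consequence.

\begin{lemma}\label{lem:moments}
In the setting of Theorem~\ref{thm:curv}, $\int(|f|+T|\na f|^2)\,dm_0\le C(1+\D)$.
\end{lemma}

\begin{proof}
Take $T=1$. From $(\partial_t-\Delta)R=2|\Ric|^2$ and \eqref{curv1},
\[
\int R\,dm_0=\int R\,dm_{1/2}-2\int_0^{1/2}\|\Ric\|^2\,dt\ge-C(1+\D).
\]
By Lemma~\ref{lem:facts}(c), both $\int|\na f|^2dm_0$ and $|\int(|\na f|^2+R)\,dm_0|$ are at most $C(1+\D)$. The definition of $\D$ then gives the same bound for $|\int f\,dm_0|$. Lemma~\ref{lem:facts}(e) finishes the proof.
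\end{proof}

\section{Local smoothing}\label{sec:local}

We call a Ricci flow $(N,g(t))_{t\in[0,1]}$ on a closed manifold \emph{$\lambda$-regular} if
\begin{equation}\label{regular}
|\Rm|\le\frac\lambda t,\qquad\int|\Rm|^2\,dm_t\le\frac{\lambda^2}{tT},\qquad\inj_{g(t)}\ge100\sqrt t ,
\end{equation}
where the middle bound is required for every base point $(x,T)$ and every $t\in(0,T]$. This property is preserved by the rescaling $g(t)\mapsto r^{-2}g(r^2t)$ for $r\le1$.

\begin{proposition}\label{prop:flow}
Assume \eqref{H1} with $\delta\le\delta_0(n)$. Then there is a $\lambda$-regular flow, with $\lambda=C\sqrt\delta$, whose initial metric contains an isometric copy of $B_g(x_0,100)$ as the ball $B_0(x_0,100)$.
\end{proposition}

Changing the metric conformally near the boundary in order to start a flow is an idea of Hochard \cite{Hoc16}, which is applied inductively in \cite{Che22}. Here Lemma~\ref{lem:moments} allows us to make a single conformal change.

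\subsection{A closed extension}
Let $L=\delta^{-2}$. Doubling a smooth compact domain that contains $\overline{B_g(x_0,L)}$ in its interior, we find a closed manifold $(N,\hat g)$ with $\hat g=g$ near this ball. Choose $\sigma_0\in(0,1)$ so small that $\nu(\hat g,4\sigma_0^2)\ge-\delta$. Let $\sigma:N\to[\sigma_0,1]$ be smooth, equal to $1$ on $B_g(x_0,L/4)$ and to $\sigma_0$ outside $B_g(x_0,L/2)$, with $|\na\sigma|_{\hat g}\le8/L$. Set
\[
F=-\log\sigma\ge0,\qquad\tilde g=e^{2F}\hat g .
\]
Then $\tilde g=g$ on $B_g(x_0,L/4)$, and $|\na F|_{\tilde g}=|\na\sigma|_{\hat g}\le8\delta^2$.

\begin{lemma}\label{lem:conformal}
Let $T\in(0,1]$, and let $dm=u^2d\vol_{\tilde g}$ be a probability measure with $u^2=(4\pi T)^{-n/2}e^{-f}$ and $f$ smooth. Then
\[
\W(\tilde g,u,T)\ge-C\delta\int\big(1+|f|+T|\na f|_{\tilde g}^2\big)\,dm .
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\chi(s-i)^2\equiv1$. For integers $i\ge0$ put
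\[
\phi_i=\chi(F/\delta-i),\qquad G_i=F-i\delta,\qquad h_i=e^{2i\delta}\hat g .
\]
Then $\sum\phi_i^2=1$, $\tilde g=e^{2G_i}h_i$, and $|G_i|\le\delta$ on the support of $\phi_i$.

We claim that \eqref{LSI} holds for $h_i$, at scale $T$, for functions supported in $\operatorname{supp}\phi_i$. If this support lies in $B_g(x_0,L)$, the claim follows from \eqref{H1}, because $e^{-2i\delta}T\le1$. Otherwise it contains a point where $\sigma=\sigma_0$. Then $e^{-2i\delta}T\le4\sigma_0^2$, and the claim follows from the choice of $\sigma_0$.

Divide all metrics by $T$. We may then assume $T=1$, and still $|\na F|\le8\delta^2$ and $\sum|\na\phi_i|^2\le C\delta^2$. Unmarked quantities now refer to $\tilde g$. Let $u_i=\phi_iu$ and $v_i=e^{(n-2)G_i/2}u_i$. We have
\[
R_{h_i}=e^{2G_i}\big(R+2(n-1)\Delta F-(n-1)(n-2)|\na F|^2\big),
\]
so an integration by parts gives
\[
X_i:=\int(4|\na v_i|_{h_i}^2+R_{h_i}v_i^2)\,d\vol_{h_i}
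=\int\big(4|\na u_i|^2+Ru_i^2-4u_i\langle\na u_i,\na F\rangle-(n-2)|\na F|^2u_i^2\big)\,d\vol .
\]
Now $\sum u_i\na u_i=u\na u$ and $\sum|\na u_i|^2=|\na u|^2+u^2\sum|\na\phi_i|^2$. Hence
\begin{equation}\label{conf1}
\sum_iX_i\le\int(|\na f|^2+R)\,dm+C\delta^2\int(1+|\na f|^2)\,dm .
\end{equation}

For a lower bound, let $w_i=e^{-2G_i}\phi_i^2$ and $M_i=\int w_i\,dm$. Then $v_i^2\,d\vol_{h_i}=w_i\,dm$ and $v_i^2=e^{nG_i}w_iu^2$. Jensen's inequality gives $\int w_i\log(w_i/M_i)\,dm\ge0$. So \eqref{LSI} yields
\[
X_i\ge\int(n-f+nG_i-\delta)\,w_i\,dm\ge\int\big(n-f-C\delta(1+|f|)\big)\phi_i^2\,dm .
\]
Sum over $i$ and compare with \eqref{conf1}.
\end{proof}

\subsection{The flow}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Let $g(t)$ be the Ricci flow on $N$ with $g(0)=\tilde g$.

\emph{Step 1: curvature bounds.} Suppose the flow exists on $[0,T]$ for some $T\le1$ and satisfies $t|\Rm|\le\lambda_0$ there. This is true for small $T$. For any $x\in N$, Lemmas~\ref{lem:conformal} and \ref{lem:moments} give $\D(x,T)\le C\delta(1+\D(x,T))$. If $\delta_0$ is small, it follows that
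\begin{equation}\label{Dsmall}
\D(x,T)\le C\delta .
\end{equation}
Theorem~\ref{thm:curv} then gives $T|\Rm|(x,T)\le C\sqrt\delta\le\lambda_0/2$. A closed flow can be continued while its curvature is bounded. So, by continuity, the flow exists on $[0,1]$, and \eqref{Dsmall} holds for all $T\le1$. The first two bounds in \eqref{regular} follow from Theorem~\ref{thm:curv}.

\emph{Step 2: the injectivity radius.} Suppose the third bound fails for arbitrarily small $\delta$. After rescaling, we obtain flows $(N_j,g_j(t))_{t\in[0,1]}$ and points $x_j$ with
\[
\sup t|\Rm|\to0,\qquad\D(x_j,1)\to0,\qquad\inj_{g_j(1)}(x_j)<100 .
\]
We first exclude collapsing, in the spirit of \cite[Theorem 6.1]{Bam20a}. Lemma~\ref{lem:moments}, applied on the time interval $[1/2,1]$, gives $\int|f|\,dm_{1/2}\le C$. On this interval, Laplacian comparison shows that $\rho=(1+d_t(x_j,\cdot)^2)^{1/2}$ satisfies $(\partial_t-\Delta)\rho\ge-C\rho$ in the sense of distributions. Hence $\int\rho\,dm_{1/2}\le C$. By Chebyshev's inequality, some subset of $B_{1/2}(x_j,C)$ on which $K\le C$ has $m_{1/2}$-measure at least $1/2$. So this ball has volume at least $c$.

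By \cite{CGT82} and Hamilton's compactness theorem \cite{Ham95b}, a subsequence converges smoothly on $[1/2,1]$ to a complete flat static flow $(N_\infty,g_\infty,x_\infty)$. The kernels have mass one and are locally bounded below by Lemma~\ref{lem:facts}(d). By interior parabolic estimates, they subconverge smoothly on $N_\infty\times(1/2,1)$ to a positive function. Lemma~\ref{lem:facts}(b) and Fatou's lemma give $\na^2f=g_\infty/(2\tau)$ in the limit.

The lift of $f$ to the universal cover $\R^n$ has a unique minimum, which every deck transformation fixes. So $N_\infty=\R^n$. Therefore $\inj_{g_j(1)}(x_j)\to\infty$, a contradiction.
\end{proof}

\section{Epsilon regularity}\label{sec:eps}

In this section $(N,g(t))$ is a $\lambda$-regular flow, and $\lambda$ is smaller than a dimensional constant. By \eqref{regular}, normal coordinates for $g(1)$ about any $x\in N$ satisfy
\begin{equation}\label{normal}
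e^{-C\lambda}\euc\le g(1)\le e^{C\lambda}\euc\qquad\text{on }B_1(x,50).
\end{equation}
It therefore suffices to compare $g(0)$ with $g(1)$. We compare the tensors in section~\ref{ss:metric} and the distances in section~\ref{ss:vol}, and prove the main theorems in section~\ref{ss:concl}.

\subsection{Distortion of the metric}\label{ss:metric}
Let $\Phi(y)=\int_0^1|\Ric|(y,t)\,dt$, so that
\begin{equation}\label{Phi}
e^{-2\Phi}g(1)\le g(0)\le e^{2\Phi}g(1).
\end{equation}

\begin{lemma}\label{lem:exp}
For every $x\in N$ and $t\in(0,1]$,
\begin{equation}\label{L2}
\int_{B_1(x,20)}|\Rm|^2(\cdot,t)\,d\vol_1\le C\lambda^2t^{-1-C\lambda}.
\end{equation}
Moreover,
\begin{equation}\label{exp}
\int_{B_1(x,20)}e^{c\Phi/\lambda}\,d\vol_1\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge1/2$, \eqref{L2} follows from the pointwise curvature bound. Let $t<1/2$ and $y\in B_1(x,20)$, and consider the kernel based at $(x,1)$. Apply Lemma~\ref{lem:facts}(d) to the path that rests at $y$ until time $1/2$ and then follows a minimizing $g(1)$-geodesic to $x$. This gives $f(y,t)\le C+C\lambda\log(1/t)$. Together with \eqref{power}, we get $dm_t\ge ct^{C\lambda}d\vol_1$ on $B_1(x,20)$. Now \eqref{L2} follows from \eqref{regular}.

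For $s\ge0$ let $\Phi_s=\int_0^{e^{-s}}|\Ric|\,dt$. The pointwise curvature bound gives $\Phi\le C\lambda s+\Phi_s$. By \eqref{L2} and the Cauchy-Schwarz inequality,
\[
\int_{B_1(x,20)}\Phi_s\,d\vol_1\le C\lambda\int_0^{e^{-s}}t^{-3/4}\,dt\le C\lambda e^{-s/4}.
\]
So the part of $B_1(x,20)$ where $\Phi>C\lambda s+\lambda$ has volume at most $Ce^{-s/4}$. This implies \eqref{exp}.
\end{proof}

One distance inequality needs no further hypothesis. Taking $t=\lambda$ in \eqref{ham} and using \eqref{power}, we get $d_0\le\lambda^{-C\lambda}d_1+C\lambda$. Hence
\begin{equation}\label{oneside}
d_0(y,z)\le d_1(y,z)+C\lambda\log(1/\lambda)\qquad\text{whenever }d_1(y,z)\le20 .
\end{equation}

\subsection{Volumes and distances}\label{ss:vol}
The next lemma substitutes for the monotonicity of the volume form.

\begin{lemma}\label{lem:vol}
For $x\in N$, $r\in(0,2]$ and Borel sets $E\subset B_1(x,20)$,
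\[
\vol_0(E)\ge\vol_1(E)-C\lambda,\qquad\vol_1\big(B_1(x,r)\setminus B_0(x,r)\big)\le C\lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{exp}, the norm of $e^\Phi-1$ in $L^{2n}(B_1(x,20),\vol_1)$ is at most $C\lambda$. The first inequality follows, since $d\vol_0\ge(1-n\Phi)\,d\vol_1$.

For the second, use polar coordinates $(s,\vartheta)$ for $g(1)$ about $x$, and let $a(\vartheta)=\int_0^2(e^{\Phi(s,\vartheta)}-1)\,ds$. By \eqref{Phi}, the point $(s,\vartheta)$ with $s\le2$ has $g(0)$-distance at most $s+a(\vartheta)$ from $x$. So the set in question lies in $\{r-a(\vartheta)\le s<r\}$, and its volume is at most
\[
C\int_{S^{n-1}}a(\vartheta)\,d\vartheta\le C\int_{B_1(x,2)}\frac{e^\Phi-1}{d_1(x,\cdot)^{n-1}}\,d\vol_1\le C\lambda .
\]
The last step is H\"older's inequality, as $|y|^{1-n}$ belongs to $L^{2n/(2n-1)}_{loc}(\R^n)$.
\end{proof}

We now show that a shortcut for $g(0)$ forces a ball to have excess volume. Part (2) is a known packing argument; compare \cite{Wan20,Neu22}.

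\begin{proposition}\label{prop:dist}
Suppose $\vol_0(B_0(x,2))\le2^n\omega_nA$ with $A\ge1$, and let $d_0(x,y)\le1$.
\begin{enumerate}
\item If $A=1+\eta$ with $\eta\le c$, then $d_1(x,y)\le d_0(x,y)+C(\eta+\lambda)^{2/(n+1)}$.
\item In general, $d_1(x,y)\le CA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a=d_0(x,y)$ and $b=d_1(x,y)$. The ball $B_0(x,2)$ contains $B_0(y,2-a)$. Applying Lemma~\ref{lem:vol} at both $x$ and $y$, we find
\[
\vol_0(B_0(x,2))\ge\vol_1\big(B_1(x,2)\cup B_1(y,2-a)\big)-C\lambda .
\]
By \eqref{normal}, $\vol_1(B_1(x,2))\ge2^n\omega_n-C\lambda$. Hence
\begin{equation}\label{excess}
\vol_1\big(B_1(y,2-a)\setminus B_1(x,2)\big)\le C(\eta+\lambda).
\end{equation}
For small $\eta+\lambda$ these two balls must meet, so $b<4$. In normal coordinates about $x$ we have $B_1(x,2)=B(0,2)$ and $|y|=b$. Moreover $B_1(y,2-a)$ contains the Euclidean ball $B(y,\rho)$, where $\rho=2-a-C\lambda\in[1/2,2]$.

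Let $s=b+\rho-2=b-a-C\lambda$. If $s\le0$ we are done. Otherwise a cap of $B(y,\rho)$ of height $\min\{s,1/2\}$ lies outside $B(0,2)$. Its volume is at least $c\min\{s,1/2\}^{(n+1)/2}$, so \eqref{excess} gives $s\le C(\eta+\lambda)^{2/(n+1)}$.

(2) On a minimizing $g(0)$-geodesic from $x$ to $y$, choose points $y_k$ with $d_1(x,y_k)=k$ for the integers $0\le k\le d_1(x,y)$. The balls $B_1(y_k,1/2)$ are disjoint, and they lie in $B_0(x,2)$ by \eqref{oneside}. By Lemma~\ref{lem:vol}, each has $g(0)$-volume at least $c$. So there are at most $CA$ of them.
\end{proof}

On surfaces, \eqref{L2} is strong enough to control the curvature along curves.

\begin{lemma}\label{lem:2d}
If $n=2$, then $e^{-C\lambda}(1+d_0)\le1+d_1\le e^{C\lambda}(1+d_0)$ on $N\times N$.
\end{lemma}

\begin{proof}
Fix two points, let $d_t$ be their distance, and let $\gamma$ be a minimizing $g(t)$-geodesic between them. For times in $[t/2,t]$, the flow has bounded geometry at scale $\sqrt t$, and $|\Rm|^2$ is a subsolution of the heat equation with a potential of size $C/t$. The parabolic mean value inequality gives
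\[
|\Rm|^2(w,t)\le Ct^{-2}\int_{t/2}^t\int_{B_t(w,\sqrt t)}|\Rm|^2\,d\vol_s\,ds .
\]
Integrate this over $w\in\gamma$. Since $\gamma$ is minimizing, it meets each ball of radius $\sqrt t$ in a set of length at most $2\sqrt t$. By \eqref{power}, the $\sqrt t$-neighborhood of $\gamma$ is covered by $C(1+d_t)t^{-C\lambda}$ balls $B_1(\cdot,20)$. So \eqref{L2} and \eqref{power} give
\[
\int_\gamma|\Rm|^2\le C\lambda^2(1+d_t)\,t^{-3/2-C\lambda}.
\]
The function $t\mapsto d_t$ is Lipschitz. By Cauchy-Schwarz, for almost every $t$,
\[
|\partial_td_t|\le\int_\gamma|\Ric|\le C\lambda(1+d_t)\,t^{-7/8}.
\]
Integrating over $(0,1)$ proves the lemma.
\end{proof}

\subsection{Conclusion}\label{ss:concl}
Let $(N,g(t))$ be the flow from Proposition~\ref{prop:flow}, so that $\lambda=C\sqrt\delta$. Let $\psi$ be the normal coordinate chart for $g(1)$ on $\Omega=B_1(x_0,10)$. By \eqref{oneside}, $\Omega\subset B_0(x_0,11)$. Distances between points of this ball, and balls of radius at most $2$ about them, are the same for $g(0)$ and for $g$. By \eqref{normal} and \eqref{power}, for $y,z\in\Omega$ and $r\in(0,1]$,
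\begin{equation}\label{compare}
e^{-C\lambda}r^{C\lambda}\,d_{r^2}(y,z)\le|\psi(y)-\psi(z)|\le e^{C\lambda}r^{-C\lambda}\,d_{r^2}(y,z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By \eqref{normal} and \eqref{Phi}, $\kappa\circ\psi\le\Phi+C\lambda$. So \eqref{exp} gives $\int e^{2q\kappa}\,dy\le C$ with $q=c/\sqrt\delta$. Both $|\psi_*g-\euc|$ and $|\psi^*\euc-g|$ are at most $C\kappa e^{2\kappa}$, and $d\vol_g\le e^{n\kappa}dy$. If $2p+n\le q$, then
\[
\kappa^pe^{(2p+n)\kappa}\le(p/q)^pe^{2q\kappa}.
\]
Integrating proves (1).

For (2), let $y\in B_g(x_0,1)$ and $r=d_0(y,z)\in(0,1]$. Apply \eqref{ham} and Proposition~\ref{prop:dist}(2) to the flow $r^{-2}g(r^2t)$. This gives $\frac34r\le d_{r^2}(y,z)\le CAr$. With $y=x_0$, \eqref{power} then yields $d_1(x_0,z)\le CAr^{1/2}$. Hence $B_g(x_0,cA^{-2})\subset\Omega$. The H\"older bounds on this ball follow from \eqref{compare}.
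\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\e'=C(\eta+\lambda)^{2/(n+1)}$. Since $2/(n+1)<1$, this dominates the error in \eqref{oneside}. Let $y\in B_g(x_0,1)$ and $r\in(0,1]$. Applying Proposition~\ref{prop:dist}(1) and \eqref{oneside} to the flow $r^{-2}g(r^2t)$, we obtain
\begin{equation}\label{allscales}
|d_{r^2}(y,z)-d_0(y,z)|\le\e'r\qquad\text{whenever }d_0(y,z)\le r .
\end{equation}
If $n=2$, Lemma~\ref{lem:2d} gives \eqref{allscales} and \eqref{oneside} with error $\e'=C\lambda$, without using \eqref{H2}. The rest of the proof is the same in both cases.

From \eqref{oneside}, and \eqref{allscales} with $r=1$,
\[
B_1(x_0,1-\e')\subset B_g(x_0,1)\subset B_1(x_0,1+\e').
\]
So $\psi$ is defined on $B_g(x_0,1)$, and its image $U$ satisfies the stated inclusions.

Let $y,z\in B_g(x_0,1)$ and $d=d_g(y,z)$, and let $w$ be a $g(0)$-midpoint of $y$ and $z$. Applying \eqref{allscales} with $r=1$ to the pairs $(y,w)$ and $(z,w)$ gives $d_1(y,z)\le d+2\e'$. Together with \eqref{oneside} and \eqref{compare}, this proves \eqref{GH}.

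If $d\le1$, then \eqref{holder} follows from \eqref{allscales} and \eqref{compare} with $r=d$, provided $C_1$ is large. If $1<d<2$, then $d^{\pm\beta}=1+O(\beta)$, and \eqref{holder} follows from \eqref{GH} after increasing $C_2$.

Finally, $U$ and $B_g(x_0,1)$ have volume at least $c$, the latter by Lemma~\ref{lem:vol}. So \eqref{Lp} follows from Theorem~\ref{thm:entropy}(1), again for large $C_1$.
\end{proof}

\section{Examples}\label{sec:ex}

All our examples are warped products
\[
g=e^{2\phi(z)}d\xi^2+|dz|^2,\qquad(\xi,z)\in\R\times\R^{n-1},
\]
with $\phi$ smooth and bounded. The scalar curvature is $R=-2\Delta\phi-2|\na\phi|^2$. The entropy, however, is controlled by first derivatives of $\phi$.

\begin{lemma}\label{lem:warped}
Let $b\in[0,1/2]$, and suppose $\int|\na\phi|^2v^2\le b\int(4|\na v|^2+v^2)$ for all $v\in C_c^\infty(\R^{n-1})$. Then $\nu(g,1)\ge-nb$.
\end{lemma}

\begin{proof}
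Let $u\in C_c^\infty(\R^n)$ with $\int u^2d\vol_g=1$. Put $w=e^{\phi/2}u$ and $v(z)^2=\int w^2\,d\xi$. The terms involving $\Delta\phi$ cancel after an integration by parts, and we get
\begin{align*}
\int(4|\na u|^2+Ru^2)\,d\vol_g&=\int\big(4e^{-2\phi}w_\xi^2+4|\na_zw|^2-|\na\phi|^2w^2\big)\,d\xi\,dz\\
&\ge\int4e^{-2\phi}w_\xi^2\,d\xi\,dz+4(1-b)\int|\na v|^2\,dz-b .
\end{align*}
Apply the Euclidean inequality \eqref{LSI} to $w(\cdot,z)$ on $\R$ at scale $e^{-2\phi(z)}\tau$, and to $v$ on $\R^{n-1}$ at scale $(1-b)\tau$. Add the results and use $\log w^2-\phi=\log u^2$. This gives $\W(g,u,\tau)\ge\frac{n-1}2\log(1-b)-b\tau$, which is at least $-nb$ for $\tau\le1$.
\end{proof}

\subsection{Unbounded scalar curvature}\label{ss:ex1}
Fix a small $a>0$ and take $\phi=aj^{-1}\sin(jz_1)$. Lemma~\ref{lem:warped} gives $\nu(g,1)\ge-na^2$, and \eqref{H2} holds with $\eta\le Ca/j$. So Theorem~\ref{thm:main} applies uniformly in $j$. On the other hand, $R=2aj\sin(jz_1)+O(a^2)$. Thus $\int_{B_g(0,1)}R_-^q\to\infty$ as $j\to\infty$, for every $q>0$.

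\subsection{The rate in the entropy}
Fix $\chi\in C_c^\infty(\R^{n-1})$ equal to $|z|^2$ on the unit ball, and let $g_a$ be the metric with $\phi=a\chi$. It satisfies \eqref{H1} and \eqref{H2} with $\delta=Ca^2$ and $\eta=Ca$.

\begin{proposition}
For small $a>0$, every diffeomorphism $\psi$ from $B_{g_a}(0,1)$ onto an open subset of $\R^n$ satisfies $\|\psi^*\euc-g_a\|_{L^2}\ge ca$.
\end{proposition}

\begin{proof}
Otherwise there are maps $\psi_a$, along a sequence $a\to0$, with $\|\psi_a^*\euc-g_a\|_{L^2(B)}=o(a)$ on the Euclidean ball $B=B(0,1/2)$. We may assume they preserve orientation. Then $\|\operatorname{dist}(d\psi_a,SO(n))\|_{L^2(B)}\le Ca$. The rigidity theorem of Friesecke, James and M\"uller \cite{FJM02} states that this norm bounds the $L^2$ distance from $d\psi_a$ to a single rotation, up to a constant. After a rotation, $W_a=(d\psi_a-I)/a$ is therefore bounded in $L^2(B)$.

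A subsequence converges weakly to a gradient $\na w$. We also have
\[
W_a+W_a^T+aW_a^TW_a=a^{-1}(\psi_a^*\euc-\euc)\to2|z|^2d\xi^2\qquad\text{in }L^1(B).
\]
So the symmetric part of $\na w$ is $|z|^2d\xi^2$. But every symmetrized gradient $h$ satisfies $\partial_{z_1}^2h_{\xi\xi}+\partial_\xi^2h_{z_1z_1}=2\partial_\xi\partial_{z_1}h_{\xi z_1}$, and here this reads $2=0$.
\end{proof}

\subsection{The rate in the volume}
The last example is a drawstring, in the sense of \cite{LNN23,KX23}. As in \cite{BW26}, we control its entropy with a logarithmic cutoff and the critical Hardy inequality. The additional point is the volume estimate at all scales.

\begin{proposition}
Let $n\ge3$, $s\in(0,1/10]$ and $\delta>0$. There is a complete metric $g$ on $\R^n$ with $\nu(g,1)\ge-\delta$ and
\[
\vol_g(B_g(y,r))\le\big(1+Cs^{(n+1)/2}\big)\omega_nr^n\qquad\text{for all }y\text{ and }r,
\]
such that no map $\psi:B_g(0,1)\to\R^n$ satisfies \eqref{GH} with $\e\le cs$.
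\end{proposition}

\begin{proof}
For large $j$, let $\phi$ be a nondecreasing function of $|z|$, equal to $-s$ near $0$ and to $0$ for $|z|\ge1/j$, with $|\na\phi|\le(j|z|\log(1/|z|))^{-1}$. Such a function exists because $1/(r\log(1/r))$ is not integrable at $0$. Since $n-1\ge2$, Hardy's inequality gives
\[
\int_{|z|<1/3}\frac{v^2}{|z|^2\log^2|z|}\le C\int(|\na v|^2+v^2).
\]
So $\nu(g,1)\ge-Cj^{-2}\ge-\delta$ by Lemma~\ref{lem:warped}.

\emph{Step 1: lengths of curves.} Let $\sigma>0$, and consider any warped product as above. Let $\gamma$ be a curve of length $\ell$ from $y=(\xi,z)$ to $y'=(\xi',z')$. Suppose that $\phi\ge-s$ along $\gamma$, and that $\phi\ge-\sigma$ on the part of $\gamma$ outside the Euclidean $\sigma$-tube about the $\xi$-axis. Clearly $|y-y'|\le e^s\ell$. We claim that
\begin{equation}\label{alt}
|y-y'|\le e^\sigma\ell+2\sigma\qquad\text{or}\qquad|z|+|z'|\le2\sqrt s\,|\xi-\xi'| .
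\end{equation}
If $\gamma$ misses the tube, the first alternative holds. Otherwise, choose a unit vector $(a,b)$ with nonnegative entries that is parallel to $(|\xi-\xi'|,|z|+|z'|)$. If $a>e^{-s}$, the second alternative holds. If $a\le e^{-s}$, then $e^\sigma|\dot\gamma|_g$ is at least $a|\dot\xi|$ inside the tube and at least $a|\dot\xi|+b|\dot z|$ outside it. Integrating,
\[
e^\sigma\ell\ge a|\xi-\xi'|+b(|z|+|z'|-2\sigma)\ge|y-y'|-2\sigma .
\]

\emph{Step 2: volumes.} Fix a ball $B_g(y,r)$ with $y=(\xi,z)$. Rescale the metric and the coordinate $z$ so that $r=1$. Then rescale the coordinate $\xi$, which adds a constant to $\phi$, so that $\phi$ vanishes on the sphere of radius $\max\{1,|z|\}$. The new function satisfies $\phi\ge-s$ and $|\na\phi(z')|\le1/(j|z'|)$.

The ball lies in the region $\{|z'-z|<1\}$. Let $\sigma=s^{(n+1)/2}$, and take $j\ge\sigma^{-1}\log(2/\sigma)$. Then $\phi\le\sigma$ on this region, and $\phi\ge-\sigma$ on its part outside the $\sigma$-tube. By Step 1, the ball is contained in
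\[
B(y,e^\sigma+2\sigma)\ \cup\ \big\{1\le|y'-y|\le e^s,\ \ |z'-z|\le2\sqrt s\,|\xi'-\xi|\big\}.
\]
The second set has Lebesgue measure at most $Cs\cdot s^{(n-1)/2}$. The volume density is at most $e^\sigma$, so the volume bound follows.

\emph{Step 3: distances.} Return to the original coordinates, and fix $z_0$ with $|z_0|=1/2$. Consider the quadrilateral in $B_g(0,1)$ with vertices $(0,0)$, $(1/2,0)$, $(1/2,z_0)$ and $(0,z_0)$. The side on the axis has length at most $e^{-s}/2$, and the other three have length at most $1/2$. So the squares of the sides sum to at most $1-s/4$.

For the two diagonals the second alternative in \eqref{alt} fails. Taking $\sigma=1/j$, we see that their squares sum to at least $1-C/j$. For four points in $\R^n$, the squares of the diagonals sum to at most the squares of the sides. Thus \eqref{GH} forces $C\e\ge s/4-C/j$, and we conclude by taking $j$ large.
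\end{proof}

\begin{thebibliography}{Ham95b}

\bibitem[Bam20a]{Bam20a} R.~H. Bamler. Entropy and heat kernel bounds on a Ricci flow background. arXiv:2008.07093, 2020.

\bibitem[Bam20b]{Bam20b} R.~H. Bamler. Structure theory of non-collapsed limits of Ricci flows. arXiv:2009.03243, 2020.

\bibitem[BW26]{BW26} R.~Buzano and S.~Wang. Perelman's entropy and Gromov-Hausdorff versus dynamical stability of round spheres. arXiv:2611.06678, 2026.

\bibitem[CC97]{CC97} J.~Cheeger and T.~H. Colding. On the structure of spaces with Ricci curvature bounded below. I. \emph{J. Differential Geom.}, 46:406--480, 1997.

\bibitem[CGT82]{CGT82} J.~Cheeger, M.~Gromov, and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.}, 17:15--53, 1982.

\bibitem[Che22]{Che22} L.~Cheng. Pseudolocality theorems of Ricci flows on incomplete manifolds. arXiv:2210.15397, 2022.

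\bibitem[CMZ23]{CMZ23} P.-Y. Chan, Z.~Ma, and Y.~Zhang. A local Sobolev inequality on Ricci flows. \emph{J. Funct. Anal.}, 285, 2023.

\bibitem[Col97]{Col97} T.~H. Colding. Ricci curvature and volume convergence. \emph{Ann. of Math. (2)}, 145:477--501, 1997.

\bibitem[FJM02]{FJM02} G.~Friesecke, R.~D. James, and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

\bibitem[Gro75]{Gro75} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97:1061--1083, 1975.

\bibitem[Ham95a]{Ham95} R.~S. Hamilton. The formation of singularities in the Ricci flow. In \emph{Surveys in differential geometry, Vol. II}, pages 7--136. Int. Press, 1995.

\bibitem[Ham95b]{Ham95b} R.~S. Hamilton. A compactness property for solutions of the Ricci flow. \emph{Amer. J. Math.}, 117:545--572, 1995.

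\bibitem[HN14]{HN14} H.-J. Hein and A.~Naber. New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow. \emph{Comm. Pure Appl. Math.}, 67:1543--1561, 2014.

\bibitem[Hoc16]{Hoc16} R.~Hochard. Short-time existence of the Ricci flow on complete, non-collapsed $3$-manifolds with Ricci curvature bounded from below. arXiv:1603.08726, 2016.

\bibitem[HP26]{HP26} S.~Huang and Z.~Peng. Local entropy and pseudolocality for complete Ricci flows. arXiv:2612.05623, 2026.

\bibitem[KX23]{KX23} D.~Kazaras and K.~Xu. Drawstrings and flexibility in the Geroch conjecture. arXiv:2309.03756, 2023.

\bibitem[LL25]{LL25} M.-C. Lee and T.-K. Lee. Local mollification of metrics with small curvature concentration. arXiv:2510.12673, 2025.

\bibitem[LNN23]{LNN23} M.-C. Lee, A.~Naber, and R.~Neumayer. $d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds. \emph{Geom. Topol.}, 27:227--350, 2023.

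\bibitem[MS13]{MS13} O.~Munteanu and N.~Sesum. On gradient Ricci solitons. \emph{J. Geom. Anal.}, 23:539--561, 2013.

\bibitem[Neu22]{Neu22} R.~Neumayer. Epsilon regularity under scalar curvature and entropy lower bounds and volume upper bounds. arXiv:2210.16852, 2022.

\bibitem[Ni06]{Ni06} L.~Ni. A note on Perelman's LYH-type inequality. \emph{Comm. Anal. Geom.}, 14:883--905, 2006.

\bibitem[Per02]{Per02} G.~Perelman. The entropy formula for the Ricci flow and its geometric applications. arXiv:math/0211159, 2002.

\bibitem[Shi89]{Shi89} W.-X. Shi. Deforming the metric on complete Riemannian manifolds. \emph{J. Differential Geom.}, 30:223--301, 1989.

\bibitem[TW15]{TW15} G.~Tian and B.~Wang. On the structure of almost Einstein manifolds. \emph{J. Amer. Math. Soc.}, 28:1169--1209, 2015.

\bibitem[Wan18]{Wan18} B.~Wang. The local entropy along Ricci flow---Part A: the no-local-collapsing theorems. \emph{Camb. J. Math.}, 6:267--346, 2018.

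\bibitem[Wan20]{Wan20} B.~Wang. The local entropy along Ricci flow---Part B: the pseudo-locality theorems. arXiv:2010.09981, 2020.

\end{thebibliography}
\end{document}
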